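\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}

\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\Ex{{\mathbb E}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}
\def\bU{{\mathbf U}}
\def\bV{{\mathbf V}}
\def\bt{{\mathbf t}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}

\title{Matroid Branchwidth and \\ Code Decoding Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
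A linear code of large branchwidth has no small trellis. We show that
large branchwidth is an obstacle to every other method of soft-decision
maximum-likelihood decoding as well, once the code is interleaved, or
equivalently, once its generator matrix is read over an extension field.
For \emph{every} asymptotically good family of linear codes over a fixed
finite field, and every $\varepsilon>0$, decoding the interleaved codes
over alphabets of size $n^\varepsilon$ is NP-hard under non-uniform
reductions, $n$ being the length. For \emph{every} individual code of
sufficiently large branchwidth $w$, the Exponential Time Hypothesis rules
out decoding over alphabets of size $a$ in time $O(a^{w^{1/12}})$, whereas
time $a^{O(w)}$ suffices. Both results follow from a structure theorem with
polynomial bounds. If a code has branchwidth at least a constant times
$s^{11}\log^3 s$, then every linear code of length $s$ can be obtained from
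$O(\log^2 s)$ copies of it by linear operations performed separately at
each coordinate.
\end{abstract}

\noindent\textbf{Key words.} Matroids, branchwidth, grid theorem, trellis
complexity, maximum-likelihood decoding, NP-hard.

\smallskip
\noindent\textbf{AMS subject classifications.} 05B35, 94B35, 68Q17

\section{Introduction}

The trellis-width of a linear code is the pathwidth of its matroid.
Kashyap \cite{kashyap} proved that this parameter is NP-hard to compute,
and raised the problems of recognizing the codes of bounded trellis-width
and of determining their excluded minors. Recognition is now known to be
fixed-parameter tractable \cite{JKO}, \cite{CKO}, and there are explicit
bounds on the size of the excluded minors \cite{KKKO}.

Coding theorists study trellis-width, and its tree-shaped relative
branchwidth, because of decoding. A code of length $n$ and branchwidth
$w\ge1$ over an alphabet of size $a$ can be maximum-likelihood (ML) decoded
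by dynamic programming in $n\,a^{O(w)}$ steps. Asymptotically good codes
have trellis-width linear in $n$ \cite{LV}, so their trellis decoders take
exponential time. A lower bound of this kind, however, applies to one type
of algorithm only. It leaves the basic question unanswered:
\begin{quote}
does large width make a code hard to decode, whatever the algorithm?
\end{quote}
The classical hardness theorems for ML decoding do not address this
question. They cover general linear codes \cite{BMvT}, \cite{BN},
Reed--Solomon codes \cite{GV} and algebraic geometry codes \cite{cheng},
but in each case the reduction chooses the code. Vardy \cite{vardy} asked
for hardness results on narrower classes of codes, and Kashyap
\cite{kashyap2} pointed to the possibility that some asymptotically good
family has a polynomial-time ML decoder.

If the alphabet is not allowed to change, the answer to the question is
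negative. Binary cycle codes of graphs have unbounded branchwidth, yet can
be ML decoded in polynomial time (see \cite{kashyap2}). Width, though, is a
property of the matroid, and the matroid stays the same when a generator
matrix of a code $\cC$ over $\F_q$ is read over $\F_{q^\theta}$. The code
so obtained is the depth-$\theta$ \emph{interleaving} $\cC^\theta$. We
answer the question affirmatively for soft-decision decoding of
interleavings, in two forms.

First, no asymptotically good family is easy to decode. Take any such
family whose lengths are polynomially spaced, and any $\varepsilon>0$. Its
interleavings over alphabets of size $n^\varepsilon$ have no ML decoders of
polynomial circuit size, unless $\mathrm{NP}\subset\mathrm{P/poly}$
(Theorem~\ref{good_thm}). Second, for each individual code, branchwidth
determines the exponent of the decoding time up to a polynomial. Under the
Exponential Time Hypothesis, the best exponent of the alphabet size lies
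between $w^{1/12}$ and $O(w)$ once $w$ is large (Theorem~\ref{eth_thm}).
The model for the second result is Marx's theorem on constraint
satisfaction and treewidth \cite{marx}, in the form for a fixed graph given
in \cite{CCMM}.

Both results rest on a structure theorem. The closest earlier one is the
grid theorem of Geelen, Gerards and Whittle \cite{GGW}, by which an
$\F_q$-representable matroid of huge branchwidth has the cycle matroid of
a large grid as a minor. A hardness reduction needs a polynomial bound in
such a theorem. For graphs, Reed and Wood \cite{RW} obtained one by
allowing vertices to be used twice, and Chekuri and Chuzhoy \cite{CC}
obtained one for ordinary minors. We know of no earlier polynomial bound of
either kind for representable matroids. We prove one in which each element
may be used $O(\log^2 s)$ times: branchwidth of order $s^{11}\log^3 s$
yields \emph{every} code of length $s$, and in particular a grid
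(Theorem~\ref{main_thm}). For asymptotically good codes, $O(\log s)$ uses
are enough.

We do not settle the case of depth one. In particular, we prove neither a
polynomial grid theorem for ordinary matroid minors, nor the NP-hardness of
decoding every good binary family over the binary alphabet itself.

Section~\ref{prelim_section} fixes notation and records the results that we
quote. Section~\ref{hard_section} states the structure theorem, derives the
decoding bounds from it, and divides its proof into two propositions. These
are proved in Sections~\ref{linked_section} and \ref{minor_section}. The
first is a statement about submodular functions. The second, which contains
the main new idea, is algebraic and depends on the Frobenius map.

\section{Preliminaries}\label{prelim_section}

Matroid terminology follows Oxley \cite{oxley}. The prime power $q$ is
fixed throughout, and implied constants may depend on it. We write $\log$
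for $\log_2$, and $\one_Z$ for the incidence vector of a set $Z$.

\subsection{Codes, Matroids and Branchwidth}

A linear code $\cC\subset\F_q^E$ defines a matroid on $E$, with rank
function $r(Z)=\dim(\cC|_Z)$ and connectivity function
$\lambda(Z)=r(Z)+r(E-Z)-r(E)$. Its bases are the information sets of $\cC$,
and its minors correspond to the codes obtained by puncturing and
shortening. The \emph{branchwidth} $\bw(\cC)$ is the least $w$ for which
some cubic tree with leaf set $E$ has $\lambda(Z)\le w$ whenever $Z$ is the
set of leaves on one side of an edge. A family of $[n,k,d]$ codes is
\emph{asymptotically good} if $n\to\infty$ while $k/n$ and $d/n$ stay
bounded away from zero.

A set $T\subset E$ is \emph{well-linked} if
$\lambda(Z)\ge\min\{|T\cap Z|,|T-Z|\}$ for all $Z\subset E$. We use three
known facts.

\begin{itemize}
\item[(F1)] (Oum and Seymour \cite[Section~5]{OS}.) If $\bw(\cC)>h$, then
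there is a well-linked set of size $h$.
\item[(F2)] (Tutte \cite{tutte}.) For disjoint $A,B\subset E$, there is a
minor with ground set $A\cup B$ in which the connectivity of $A$ equals
$\min\{\lambda(Z):A\subset Z\subset E-B\}$. Consequently, if $T$ is
well-linked, $A\subset T$ and $|A|=|T|/2$, then some minor with ground set
$T$ has both $A$ and $T-A$ as bases.
\item[(F3)] (Edmonds \cite{edmonds}; see
\cite[Chapters~44 and 46]{schrijver}.) Let $f$ be the sum of the rank
functions of $L$ matroids on $T$, and consider the polytope of real vectors
$x$ with $x(T)=f(T)$ and $x(Z)\le f(Z)$ for all $Z\subset T$. Each integer
point of this polytope is a sum of incidence vectors of bases, one from
each matroid. If the polytope has a point whose coordinates are all at most
a given integer, then it has an integer point with that property.
\end{itemize}

A matrix is \emph{superregular} if all its square submatrices are
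nonsingular. The inverse of a square superregular matrix is superregular,
by Jacobi's identity for complementary minors. If $g\le N$, the column
space of a superregular $N\times g$ matrix is an MDS code, meaning that any
$g$ coordinates form an information set. If $P$ is superregular of order
$m$, then the code $\{(u,Pu)\}$ and its dual both have minimum distance
$m+1$. When $Q$ is a power of $q$, we write $P^{(Q)}$ for the matrix
obtained by raising each entry of $P$ to the power $Q$. Over any field
containing $\F_q$, this operation preserves the ranks of all submatrices.

\subsection{Interleaving and Local Minors}

An \emph{array code} on $E$ is a subspace of $\bigoplus_{e\in E}V_e$, where
the \emph{symbol spaces} $V_e$ are finite-dimensional. An ordinary code with
coordinate set $S\subset E$ is regarded as an array code with $V_e=0$ for
$e\notin S$. The interleaving $\cC^\theta$ is the array code with symbol
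spaces $\F_q^\theta$ whose words are the $\theta\times E$ matrices with all
rows in $\cC$. For an extension field $\K$ of $\F_q$, let $\cC_\K$ be the
$\K$-span of $\cC$. A basis of $\K$ over $\F_q$ identifies $\cC_\K$ with
$\cC^{[\K:\F_q]}$.

\begin{Def}
An array code $\cD'\subset\bigoplus_e V'_e$ is a \emph{local minor} of an
array code $\cD\subset\bigoplus_e V_e$ if there are subspaces
$R_e\subset V_e\oplus V'_e$, called \emph{local constraints}, such that
\[
\cD'=\{c':\ \text{for some } c\in\cD,\ (c_e,c'_e)\in R_e
\text{ for all } e\in E\}.
\]
\end{Def}

In the language of normal realizations \cite{forney}, one attaches a
separate constraint code to each coordinate. Different coordinates can
interact only through $\cD$. Puncturing and shortening are special cases, a
local minor of a local minor is a local minor, and $\cC^{\theta'}$ is a
local minor of $\cC^\theta$ for $\theta'\le\theta$.

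We build local minors out of matrices. Let $P$ be a matrix over $\K$ whose
rows and columns are indexed by subsets of $E$. We say that $P$ has
\emph{cost} at most $L$ if $\{(u,Pu)\}$ is a local minor of $(\cC_\K)^L$,
where $u_j$ is placed at coordinate $j$ and $(Pu)_i$ at coordinate $i$.
Passing to a submatrix, a scalar multiple or the inverse does not increase
the cost. Multiplying a vector by a diagonal matrix, adding two vectors and
equating two vectors are all expressed by local constraints.

\section{Hardness of Decoding Interleaved Codes}\label{hard_section}

Call $\cC^\theta$ \emph{$s$-universal} if there is a set $S$ of $s$
coordinates such that every $\F_q$-linear code with coordinate set $S$ is a
local minor of $\cC^\theta$. Our structure theorem is the following.

\begin{theorem}\label{main_thm}
There is a constant $c=c(q)$ with the following property. Let $\cC$ be an
$[n,k,d]$ code over $\F_q$, and let $s\ge2$. Then $\cC^\theta$ is
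$s$-universal in each of these cases:
\begin{itemize}
\item[(a)] $\bw(\cC)\ge c\,s^{11}\log^3s$ and $\theta\ge c\log^2s$;
\item[(b)] $d\ge c\,s^{11}$ and $\theta\ge c\,\frac{n^2}{kd}\log s$;
\item[(c)] $\cC$ is self-dual, $\bw(\cC)\ge c\,s^{11}$ and
$\theta\ge c\log s$.
\end{itemize}
Moreover, the local constraints that produce a given code on $S$ can be
computed in time polynomial in $n$ and $\theta$, with the help of an advice
string of polynomial length that depends only on $\cC$ and $s$.
\end{theorem}

Part (a) has a converse, so it characterizes branchwidth up to a
polynomial. To see this, let $\alpha\in\F_q^E$, and define the
\emph{defect} of $\alpha$ on an array code $\cD$ to be the codimension in
$\cD$ of $\{c\in\cD:(\alpha_ec_e)_e\in\cD\}$. Multiplication by $\alpha_e$
preserves $R_e$, so defects do not increase under local minors. The defect
of $\one_Z$ on an ordinary code is $\lambda(Z)$. Hence an ordinary code that
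is a local minor of $\cC^\theta$ has branchwidth at most $\theta\bw(\cC)$.

We give the consequences for decoding first. In \emph{soft-decision ML
decoding}, the input is a table of symbol costs for each coordinate, and
the task is to find a codeword of least total cost. A decoder that handles
the costs $0$ and $1$ already solves the problem below.

\medskip
\begin{tabular}{rl}
\textbf{Problem:} & \textsc{List Recovery} for $\cC^\theta$ \\
\textbf{Instance:} & For each $e\in E$, a list of symbols from
$\F_q^\theta$, given as a table of $q^\theta$ bits. \\
\textbf{Question:} & Does some word of $\cC^\theta$ have each of its
symbols on the corresponding list?
\end{tabular}
\medskip

We reduce from 3-colourability of graphs of maximum degree at most four.
This problem is NP-complete \cite{GJS}. The reduction from 3-SAT has linear
size, so by the sparsification lemma \cite{IPZ}, the Exponential Time
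Hypothesis (ETH) provides an $\varepsilon_0>0$ such that the problem cannot
be solved in time $O(2^{\varepsilon_0m})$ on graphs with $m$ vertices.

\begin{lemma}\label{reduction_lemma}
Let $\cC$, $s$ and a depth $\theta_0$ satisfy one of the hypotheses of
Theorem~\ref{main_thm}. Then 3-colourability of $m$-vertex graphs of
maximum degree at most four reduces to \textsc{List Recovery} for
$\cC^\theta$, where $\theta=16\lceil m/s\rceil\theta_0$. Given the advice
string, the reduction takes time polynomial in $n$, $m$ and $q^\theta$.
\end{lemma}

\begin{proof}
Put $h=\lceil m/s\rceil$. Assign the vertices of the graph to the
coordinates in $S$, at most $h$ to each. The edges whose ends go to
different coordinates form a multigraph on $S$ of maximum degree at most
$4h$. Orient these edges arbitrarily, and partition them greedily into $8h$
matchings. For each matching, take two copies of the code on $S$ whose
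words are equal on matched coordinates and zero on unmatched ones. Stacking
these $16h$ codes gives an array code $\cD$, which is a local minor of
$\cC^\theta$. A word of $\cD$ amounts to an arbitrary value in $\F_q^2$ for
each edge of the multigraph, and this value appears in the symbols at both
ends of the edge.

Name the three colours by elements of $\F_q^2$. Call a symbol of $\cD$ at
$e\in S$ \emph{acceptable} if the vertices assigned to $e$ can be properly
coloured so that each edge leaving $e$ carries the colour of its tail, and
each edge entering $e$ carries a value other than the colour of its head.
For $e\notin S$, the unique symbol is acceptable. The graph is 3-colourable
iff $\cD$ has a word consisting of acceptable symbols.

Put a symbol $c_e\in\F_q^\theta$ on the list at $e$ iff $(c_e,c'_e)\in R_e$
for some acceptable $c'_e$. By the definition of a local minor, this is an
equivalent instance of \textsc{List Recovery}. Each list can be found by
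exhaustive search, since $3^h\le q^{16h}\le q^\theta$.
\end{proof}

\begin{theorem}\label{good_thm}
Let $\cC_1,\cC_2,\ldots$ be any asymptotically good family of linear codes
over $\F_q$ whose lengths satisfy $n_i<n_{i+1}\le n_i^{O(1)}$. Let
$\varepsilon>0$ and $\theta_i=\lfloor\varepsilon\log_qn_i\rfloor$. Then
\textsc{List Recovery} for the codes $\cC_i^{\theta_i}$ is NP-hard under
polynomial-time reductions with polynomial advice. In particular, these
codes have no soft-decision ML decoders of polynomial circuit size, unless
$\mathrm{NP}\subset\mathrm{P/poly}$.
\end{theorem}

\begin{proof}
Given a graph with $m\ge2$ vertices, set $s=m$. Since $n^2/(kd)$ is bounded
on the family, the depth required in Theorem~\ref{main_thm}(b) is some
$\theta_0=O(\log m)$. Let $\cC_i$ be the first code of length at least
$m^b$. If the constant $b$ is large enough, then $\cC_i$ has minimum
distance at least $c\,m^{11}$, and $16\theta_0\le\theta_i$. Both $n_i$ and
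$q^{\theta_i}$ are polynomial in $m$. Apply Lemma~\ref{reduction_lemma},
leaving the surplus rows of the interleaving unconstrained. The advice
depends only on $m$.
\end{proof}

The same argument, with part (a) in place of part (b), applies to any
polynomially spaced family of branchwidth $n^{\Omega(1)}$. There it gives a
reduction of quasi-polynomial size at depth $O(\log^2n)$. For a single code
the advice is a constant, and we obtain a bound under a uniform hypothesis.

\begin{theorem}\label{eth_thm}
Assume ETH. There is a constant $w_0=w_0(q)$ such that for every linear
code $\cC$ over $\F_q$ of branchwidth $w\ge w_0$, no algorithm solves
\textsc{List Recovery} for all the codes $\cC^\theta$, $\theta\ge1$, in
time $O(a^{w^{1/12}})$, where $a=q^\theta$.
\end{theorem}

\begin{proof}
For large $w$, Theorem~\ref{main_thm}(a) applies with
$s=\lceil w^{2/23}\rceil$ and $\theta_0=\lceil c\log^2s\rceil$. Also, for
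large $w$ and fixed $\cC$, the reduction in Lemma~\ref{reduction_lemma}
runs in time $O(a^{w^{1/12}})$. An algorithm as in the statement would
therefore decide 3-colourability of $m$-vertex graphs of maximum degree at
most four in time $O(2^{\varepsilon m})$, where
$\varepsilon=16\,\theta_0\,w^{1/12}(\log q)/s$. Since $1/12<2/23$, we have
$\varepsilon<\varepsilon_0$ for large $w$.
\end{proof}

It remains to prove Theorem~\ref{main_thm}. The three cases pass through a
common intermediate property.

\begin{Def}
A \emph{track} on $T\subset E$ is a minor of $\cC$ with coordinate set $T$,
together with a basis of that minor. The \emph{slack} of a collection of
tracks on $T$, with rank functions $r_\ell$ and bases $B_\ell$, is the
function
\[
\kappa(Z)=\sum_\ell\bigl(r_\ell(Z)-|B_\ell\cap Z|\bigr),\qquad Z\subset T.
\]
The code $\cC$ is \emph{$(L,N)$-linked} if there are at most $L$ tracks on a
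common set $T$, and $N$-element sets $I,J\subset T$, not necessarily
disjoint, such that
\begin{equation}\label{linked_eq}
\kappa(Z)\ge\min\{|I\cap Z|,\,|J-Z|\}\qquad\text{for all } Z\subset T.
\end{equation}
\end{Def}

\begin{proposition}\label{linked_prop}
Let $N\ge1$. An $[n,k,d]$ code $\cC$ is $(L,N)$-linked in each of these
cases:
\begin{itemize}
\item[(a)] $\bw(\cC)>h$ for a positive even integer $h$ with
$h\ge144N\lceil15\ln h\rceil^3$, and $L=2\lceil15\ln h\rceil$;
\item[(b)] $d\ge2N$ and $L=\lceil9n^2/(kd)\rceil$;
\item[(c)] $\cC$ is self-dual, $\bw(\cC)>2N$ and $L=2$.
\end{itemize}
\end{proposition}

\begin{proposition}\label{universal_prop}
Let $s\ge2$, let $\cC$ be $(L,\,2704\,q\,s^{11})$-linked, and let $\K$ be a
finite extension of $\F_q$ with $|\K|\ge400\,q\,s^8$. Then there is a set
$S$ of $s$ coordinates such that every $\K$-linear code on $S$ is a local
minor of $(\cC_\K)^{5L}$. The local constraints depend on the target code
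only through a diagonal matrix, which is found by solving a system of
linear equations.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main_thm}]
Set $N=2704\,q\,s^{11}$. In Proposition~\ref{linked_prop}(a) we can take
$h=O(N\log^3N)$. So $\cC$ is $(L,N)$-linked, with $L=O(\log s)$,
$L=O(n^2/(kd))$ and $L=2$ in the three respective cases. The smallest field
$\K$ allowed in Proposition~\ref{universal_prop} has degree $O(\log s)$
over $\F_q$, and $(\cC_\K)^{5L}$ is $\cC^{5L[\K:\F_q]}$ as an array code
over $\F_q$. Constraints that are $\K$-linear are $\F_q$-linear, and any
$\F_q$-linear code $\cD$ is a local minor of $\cD_\K$. This gives
universality. The advice consists of $\K$, the fixed part of the local
constraints, and the coefficient matrix of the linear system.
\end{proof}

\section{Linkedness of Codes of Large Branchwidth}\label{linked_section}

In this section we prove Proposition~\ref{linked_prop}. The slack of any
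collection of tracks is integer-valued, non-negative and submodular, and it
vanishes on $\emptyset$ and $T$. Call $Z\subset T$ \emph{balanced} if
$|T|/3\le|Z|\le2|T|/3$. A standard uncrossing argument shows that only the
balanced sets need attention.

\begin{lemma}\label{balanced_lemma}
If $N\le|T|/2$ and $\kappa(Z)\ge N$ for all balanced $Z$, then
(\ref{linked_eq}) holds for some $N$-element sets $I,J\subset T$.
\end{lemma}

\begin{proof}
Call $Z$ \emph{small} if $|Z|<|T|/3$. Let $I$ be a maximal set such that
$\kappa(Z)\ge|I\cap Z|$ for all small $Z$, and suppose that $|I|<N$. Call a
small set \emph{tight} if equality holds for it. By maximality, each
element of $T-I$ lies in a tight set. If $Z$ and $Z'$ are tight, then
\[
\kappa(Z\cup Z')\le|I\cap Z|+|I\cap Z'|-|I\cap Z\cap Z'|
=|I\cap(Z\cup Z')|<N.
\]
Thus $Z\cup Z'$ is not balanced. It has fewer than $2|T|/3$ elements, so it
is small, and hence tight. It follows that $T-I$ is small, contrary to
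$|I|<|T|/2$. So $|I|\ge N$, and we pass to a subset of size $N$.

The same argument for the function $Z\mapsto\kappa(T-Z)$ gives an
$N$-element set $J$ such that $\kappa(Z)\ge|J-Z|$ whenever $T-Z$ is small.
Every set is small, balanced or the complement of a small set, so
(\ref{linked_eq}) holds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linked_prop}(b) and (c)]
For (b), choose a nonzero subcode that minimizes the ratio of its support
size to the square root of its dimension. Let $T$ be its support and $m$
its dimension. By minimality, it contains every codeword supported in $T$,
so it is a shortening of $\cC$. Let $r'$ be its rank function, and put
$\gamma=m/|T|$. From $|T|^2/m\le n^2/k$ and $|T|\ge d$ we get
$\gamma\ge kd/n^2$, and so $L\gamma\ge9$.

Let $Z\subset T$ and $z=|Z|/|T|$. The words of the subcode that vanish on
$Z$ form a space of dimension $m-r'(Z)$, with support of size at most
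$(1-z)|T|$. By minimality, $m-r'(Z)\le m(1-z)^2$, that is,
\[
r'(Z)\ge\gamma|Z|+mz(1-z).
\]
In particular, $L\gamma\one_T$ lies in the polytope of (F3) for $f=Lr'$.
Hence there are $L$ bases that together use each element at most
$\lceil L\gamma\rceil$ times. For balanced $Z$, the corresponding tracks
have slack
\[
\kappa(Z)\ge Lr'(Z)-(L\gamma+1)|Z|\ge\tfrac29L\gamma|T|-|T|\ge|T|.
\]
As $|T|\ge d\ge2N$, Lemma~\ref{balanced_lemma} applies.

For (c), let $B$ be a basis of $\cC$. By self-duality, $E-B$ is also a
basis, and $\lambda(Z)=2r(Z)-|Z|$. The two resulting tracks on $E$ therefore
have slack $\lambda$. By (F1) there is a well-linked set of size $2N$, and
we let $I$ and $J$ be its two halves.
\end{proof}

For part (a) we add tracks one pair at a time, each pair chosen to repair a
balanced set of small slack. This is the cut-matching game of Khandekar,
Rao and Vazirani \cite{KRV}, with the strategy of \cite{KKOV}. The analysis
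in those papers follows a random walk along matchings, which a matroid does
not supply. We use the next lemma instead. Its proof combines Razborov's
argument on submodular complexity measures \cite{razborov} with Berkowitz's
device for expressing complements within a slice \cite{berkowitz}.

The \emph{cells} of a family of subsets of $T$ are the classes of elements
that lie in exactly the same members of the family.

\begin{lemma}\label{cell_lemma}
Let $\mu$ be a non-negative submodular function on the subsets of $T$, with
$\mu(\emptyset)=\mu(T)=0$. Let $x$ be a real vector such that
$|x(Z)|\le\mu(Z)$ for all $Z\subset T$. If $\mu(Z_j)\le N$ for
$j=1,\ldots,m$, then the sum of $|x(Y)|$ over the cells $Y$ of
$Z_1,\ldots,Z_m$ is at most $8(m+1)^3N$.
\end{lemma}

\begin{proof}
Consider any list of sets. Repeatedly replacing two incomparable members by
their union and intersection does not increase the sum of the values of
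$\mu$. It ends with the chain of \emph{threshold sets} of the list, the
$w$th of which consists of the elements lying in at least $w$ members. So
each threshold set of a list of at most $m+1$ of the $Z_j$, with repetitions
allowed, has $\mu$-value at most $\delta=(m+1)N$.

Fix $w\in\{0,\ldots,m\}$. Let $T_w$ consist of the elements in exactly $w$
of the $Z_j$, and $T_{>w}$ of those in more than $w$. For $X\subset T_w$,
put $\mu_w(X)=\mu(X\cup T_{>w})$. This function is non-negative and
submodular. In particular, its value on a union or an intersection of two
sets is at most the sum of its values on those sets.

We claim that $\mu_w\le\delta$ on each of $\emptyset$, $T_w$, $T_w\cap Z_j$
and $T_w-Z_j$. For the first two, adding $T_{>w}$ gives a threshold set of
$Z_1,\ldots,Z_m$. For the third, it gives the $(w+1)$th threshold set of the
list in which $Z_j$ is doubled. For the fourth, it gives the $w$th threshold
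set of the list from which $Z_j$ is omitted.

From here on, complements are taken in $T_w$. Let $F_j$ be a uniformly
random union of cells of $T_w\cap Z_1,\ldots,T_w\cap Z_j$ within $T_w$. Then
$\Ex\,\mu_w(F_0)\le\delta$. Let $F,F'$ be independent copies of $F_j$, and
let $Z=T_w\cap Z_{j+1}$. The set $F_{j+1}$ is distributed as
\[
(F\cap Z)\cup(F'\cap Z^c)=(F\cup Z^c)\cap(F'\cup Z).
\]
Bounding $\mu_w$ once from each expression, and adding, we obtain
\begin{align*}
2\,\Ex\,\mu_w(F_{j+1})
&\le\Ex\bigl[\mu_w(F\cap Z)+\mu_w(F\cup Z)\bigr]
 +\Ex\bigl[\mu_w(F\cap Z^c)+\mu_w(F\cup Z^c)\bigr]\\
&\le2\,\Ex\,\mu_w(F_j)+2\delta.
\end{align*}
Hence $\Ex\,\mu_w(F_m)\le(m+1)\delta$. Any union $X$ of cells in $T_w$ can
be written as
\[
X=\bigl(F_m\cap(F_m\triangle X^c)\bigr)\cup
\bigl(F_m^c\cap(F_m\triangle X)\bigr),
\]
and each of the four sets on the right is distributed as $F_m$. Therefore
$\mu_w(X)\le4(m+1)\delta$.

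Now let $X$ be the union of the cells $Y\subset T_w$ with $x(Y)>0$. Then
\[
\sum_{Y\subset T_w}|x(Y)|=x(X\cup T_{>w})-x(X^c\cup T_{>w})
\le\mu_w(X)+\mu_w(X^c)\le8(m+1)\delta.
\]
Summing over $w$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{linked_prop}(a)]
By (F1), there is a well-linked set $T$ of size $h$. Put
$p=\lceil15\ln h\rceil$. By Lemma~\ref{balanced_lemma}, we may suppose that
every collection of at most $2p$ tracks on $T$ has a balanced set of slack
less than $N$.

For $i=1,\ldots,p$ in turn, let $Z_i$ be such a set for the tracks chosen
so far. Let $A_i$ be a set of size $h/2$ that contains the smaller of $Z_i$
and $T-Z_i$. By (F2), some minor on $T$, with rank function $r_i$, has both
$A_i$ and $T-A_i$ as bases. Add these two tracks. Their slack is
$\kappa_i(Z)=2r_i(Z)-|Z|$. By construction, $\kappa_i(Z_j)<N$ for all
$j>i$. Also, the vector $x_i=\one_{A_i}-\one_{T-A_i}$ satisfies
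$|x_i(Z)|\le\kappa_i(Z)$, since $Z\cap A_i$ and $Z-A_i$ are independent.

Let $\cP_i$ be the partition of $T$ into the cells of $Z_{i+1},\ldots,Z_p$.
For $i\ge1$, Lemma~\ref{cell_lemma} gives
$\sum_{Y\in\cP_i}|x_i(Y)|\le8p^3N$. A cell $Y$ with more than two-thirds of
its elements in $A_i$ has $x_i(Y)>|Y|/3$. Such cells therefore cover at
most $24p^3N\le h/6$ elements. The smaller of $Z_i$ and $T-Z_i$ has at least
$h/3$ elements, so at least $h/6$ of these lie in other cells. For each of
them, the cell containing it shrinks to at most two-thirds of its size on
passing from $\cP_i$ to $\cP_{i-1}$.

Consider the sum, over $e\in T$, of the natural logarithm of the size of
the cell containing $e$. It equals $h\ln h$ for $\cP_p$, and is
non-negative for $\cP_0$. At each of the $p$ steps in between, it falls by
at least $(h/6)\ln(3/2)>h/15$. Hence $p<15\ln h$, a contradiction.
\end{proof}

\section{Local Minors of Linked Codes}\label{minor_section}

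We now prove Proposition~\ref{universal_prop}. A linked code first yields a
superregular matrix of low cost, although we have no control over its
entries. We then show that five uses of any such matrix, one of them
twisted by the Frobenius map, can produce an arbitrary code.

The first step is a version of the max-flow min-cut theorem for linear
networks \cite{KM}, \cite{ADT}, \cite{GIZ}. We prove it in the form needed
here.

\begin{lemma}\label{network_lemma}
Let $\cC$ be $(L,N)$-linked, with sets $I$ and $J$. There are
indeterminates $\bt$, a nonzero multilinear polynomial
$\Delta\in\F_q[\bt]$ and an $I\times J$ matrix $P$ over $\F_q(\bt)$ such
that:
\begin{itemize}
\item[(a)] for all $I'\subset I$ and $J'\subset J$ of equal size,
$\Delta\det P[I',J']$ is a nonzero multilinear polynomial;
\item[(b)] for every point $\bt_0$ over an extension $\K$ with
$\Delta(\bt_0)\ne0$, the matrix $P(\bt_0)$ has cost at most $L$.
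\end{itemize}
\end{lemma}

\begin{proof}
In the $\ell$th track, the symbols on $T-B_\ell$ are obtained from those on
$B_\ell$ by a matrix $H_\ell$ over $\F_q$. Let $H=\bigoplus_\ell H_\ell$. A
choice of one word from each track is then a pair $(u,v)$ with $v=Hu$, and
each entry of $u$ or $v$ is placed at an element of $T$. Introduce vectors
$z$ and $y$, indexed by $J$ and $I$ respectively, and impose the equations
\[
\begin{pmatrix}u\\y\end{pmatrix}=X\begin{pmatrix}v\\z\end{pmatrix},
\qquad
X=\begin{pmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{pmatrix}.
\]
Here an entry of $X$ is a separate indeterminate if its row and column are
placed at the same element of $T$, and is zero otherwise. So the equations
are local constraints. The polynomial $\Delta=\det(\Id-HX_{11})$ has
constant term $1$. Wherever $\Delta\ne0$, the equations determine $u$, $v$
and $y$ uniquely from an arbitrary $z$, and $y=Pz$ with
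\[
P=X_{22}+X_{21}(\Id-HX_{11})^{-1}HX_{12}.
\]
This proves (b).

Restrict $y$ to $I'$ and $z$ to $J'$, and mark the restricted blocks of $X$
by primes. By the Schur complement and Cauchy--Binet formulas,
\begin{align*}
\Delta\det P[I',J']
&=\det\begin{pmatrix}\Id-HX_{11}&-HX'_{12}\\X'_{21}&X'_{22}\end{pmatrix}\\
&=\sum_{A,A'}\pm\det H[A,A']\,\det X[A'\sqcup I',\,A\sqcup J'],
\end{align*}
where $A$ and $A'$ range over sets of rows and columns of $H$ of equal size.
The sum is multilinear, as is $\Delta$ itself (take $I'=J'=\emptyset$).
Different minors of $X$ have no monomial in common, so it suffices to find
one nonzero term.

For every $Z\subset T$, (\ref{linked_eq}) gives
\[
|I'\cap Z|-|J'\cap Z|\le\min\{|I'\cap Z|,|J'-Z|\}\le\kappa(Z).
\]
By (F3), it follows that
$\sum_\ell\one_{B_\ell}+\one_{I'}-\one_{J'}=\sum_\ell\one_{B'_\ell}$ for
some bases $B'_\ell$ of the respective tracks. Take
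$A=\bigsqcup_\ell(B'_\ell-B_\ell)$ and $A'=\bigsqcup_\ell(B_\ell-B'_\ell)$.
Then $H[A,A']$ is nonsingular, because each $B'_\ell$ is a basis. The matrix
$X[A'\sqcup I',A\sqcup J']$ has equally many rows and columns at each
element of $T$, so it too is nonsingular.
\end{proof}

For the rest of the section, put
\[
R=12s^2,\qquad \rho=26s^5,\qquad m=4q\rho^2,\qquad N=sm=2704\,q\,s^{11},
\]
and let $Q$ be the power of $q$ with $\rho<Q\le q\rho$. The following
statement is the centre of the proof. In it, $\diag$ denotes the main
diagonal of a square matrix.

\begin{proposition}\label{core_prop}
Let $|I|=|J|=N$. Let $P$, $U$, $V$ and $W$ be superregular matrices over a
field $\Omega_0\supset\F_q$, of respective shapes $I\times J$,
$J\times(R+s)$, $R\times I$ and $s\times I$. Put
\[
M=YPX+Y'P^{(Q)}X',
\]
where $X,X',Y,Y'$ are diagonal matrices of independent indeterminates, and
let $\Omega$ be the field that these generate over $\Omega_0$. Then the only
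$(R+s)\times s$ matrix $\Theta$ over $\Omega$ that satisfies
\begin{equation}\label{core_eq}
VMU\Theta=0\qquad\text{and}\qquad\diag(MU\Theta W)=0
\end{equation}
is $\Theta=0$.
\end{proposition}

We first show how this gives universality. The last step, which shapes a
transfer matrix by solving for a diagonal matrix in the middle of a product,
is familiar from zero-forcing in relay networks \cite{RaW}.

\begin{proof}[Proof of Proposition~\ref{universal_prop}]
Take $P$ and $\Delta$ from Lemma~\ref{network_lemma}, and put
$\Delta'=\Delta\det P$. The matrices $\widetilde P=\Delta P$ and
$\Delta'P^{-1}$ are superregular, and their entries are multilinear
polynomials. Let $U$ consist of $R+s$ columns of $\Delta'P^{-1}$, let $V$
consist of $R$ of its rows, and let $W$ consist of the rows indexed by an
$s$-element set $S\subset J$. Apply Proposition~\ref{core_prop} to
$\widetilde P$, $U$, $V$ and $W$.

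The linear system (\ref{core_eq}) has $s(R+s)\le13s^3$ unknowns. Its
coefficients are polynomials of degree at most $Q+2$ in each indeterminate.
As it has only the zero solution, its coefficient matrix has a nonzero
minor of order $s(R+s)$. The product of this minor with $\Delta\Delta'$ has
degree at most $13s^3(Q+2)+2<400\,q\,s^8\le|\K|$ in each indeterminate. So
the product is nonzero at some point over $\K$. Specialize all the
indeterminates to that point, and let $\bt_0$ be the value of $\bt$. The
system (\ref{core_eq}), now over $\K$, still has only the zero solution.

Each of $\widetilde P$, $U$, $V$ and $W$ now has cost at most $L$. So does
$\widetilde P^{(Q)}$, because our polynomials have coefficients in $\F_q$:
we have $\widetilde P(\bt_0)^{(Q)}=\widetilde P(\bt_0^{(Q)})$ and
$\Delta(\bt_0^{(Q)})=\Delta(\bt_0)^Q\ne0$. For any diagonal $I\times I$
matrix $D$ over $\K$, using each of these five matrices once shows that
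\begin{equation}\label{target_eq}
\{\,WDMUz:\ z\in\K^{R+s},\ VMUz=0\,\}\ \subset\ \K^S
\end{equation}
is a local minor of $(\cC_\K)^{5L}$.

Let the columns of a matrix $Z_0$ form a basis of $\ker(VMU)$. There are
$g\ge s$ of them. The code (\ref{target_eq}) is the column space of the
$s\times g$ matrix $WDMUZ_0$. We claim that the linear map
$D\mapsto WDMUZ_0$ is onto. Otherwise, some nonzero $g\times s$ matrix
$\beta$ has $\tr(WDMUZ_0\beta)=0$ for all diagonal $D$. This says that
$\diag(MUZ_0\beta W)=0$, so $\Theta=Z_0\beta$ is a nonzero solution of
(\ref{core_eq}), which is impossible. Since $g\ge s$, every code on $S$ is
the column space of some $s\times g$ matrix, and we solve for $D$.
\end{proof}

To prove Proposition~\ref{core_prop}, we will show that a nonzero solution
forces both $P$ and $P^{(Q)}$ to have small displacement rank \cite{KKM},
with respect to the same pair of diagonal matrices. A single superregular
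matrix can have small displacement rank, as Cauchy matrices show. The next
lemma says that a matrix and its Frobenius twist cannot do so together.

\begin{lemma}\label{frobenius_lemma}
Let $P$ be a superregular $m\times m$ matrix over a field
$\Omega\supset\F_q$. Let $F$ and $G$ be diagonal matrices, the diagonal
entries of $G$ being distinct. Then at least one of $GP-PF$ and
$GP^{(Q)}-P^{(Q)}F$ has rank greater than $\rho$.
\end{lemma}

\begin{proof}
Suppose that both have rank at most $\rho$. Raising the entries of the
first to the power $Q$ shows that $G^QP^{(Q)}-P^{(Q)}F^Q$ also has rank at
most $\rho$. Let $\Gamma=\{(u,P^{(Q)}u)\}\subset\Omega^{2m}$, and let
$\Lambda$ be the diagonal matrix $F\oplus G$. The two rank bounds involving
$P^{(Q)}$ say that
\begin{equation}\label{defect_eq}
\dim(\Gamma+\Lambda\Gamma)\le m+\rho
\qquad\text{and}\qquad
\dim(\Gamma+\Lambda^Q\Gamma)\le m+\rho.
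\end{equation}

By the first inequality and induction,
$\Gamma+\Lambda\Gamma+\cdots+\Lambda^{Q-1}\Gamma$ has dimension at most
$m+Q\rho\le5m/4$. Its orthogonal complement is thus a subspace of
$\Gamma^\perp$ of dimension at least $3m/4$. A word of $\Gamma^\perp$ is
determined by its last $m$ coordinates. So this subspace contains a word
$\psi$ that is nonzero in at least $3m/4$ of those coordinates.

Define the \emph{order} of $c\in\Omega^{2m}$ to be the least $t\ge0$ with
$\psi\cdot\Lambda^tc\ne0$, or $\infty$ if there is none. For a subspace
$\Gamma'$, let $\cO(\Gamma')$ be the set of finite orders of its members. By
Gaussian elimination, $|\cO(\Gamma')|$ is the dimension of the image of
$\Gamma'$ under the linear map $c\mapsto(\psi\cdot\Lambda^tc)_{t\ge0}$.
Hence enlarging a subspace by $\rho$ dimensions adds at most $\rho$ orders.

Write $\cO=\cO(\Gamma)$. By the choice of $\psi$, every member of $\cO$ is
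at least $Q$. So if $t\in\cO$, then $t-1\in\cO(\Gamma+\Lambda\Gamma)$ and
$t-Q\in\cO(\Gamma+\Lambda^Q\Gamma)$. By (\ref{defect_eq}), at most $\rho$
members $t$ of $\cO$ have $t-1\notin\cO$, and at most $\rho$ have
$t-Q\notin\cO$. The first bound shows that $\cO$ is a union of at most
$\rho$ runs of consecutive integers. The second shows that $\cO$ meets at
most $\rho$ residue classes modulo $Q$. Since $Q>\rho$, each run has length
at most $\rho$. Therefore $|\cO|\le\rho^2$, and the words of infinite order
form a subspace $\Gamma_\infty$ of codimension at most $\rho^2$ in $\Gamma$.

For each eigenvalue $\alpha$ of $\Lambda$, let $\psi_\alpha$ agree with
$\psi$ on the coordinates where $\Lambda$ equals $\alpha$, and be zero
elsewhere. The projections onto the eigenspaces are polynomials in
$\Lambda$, so each $\psi_\alpha$ is orthogonal to $\Gamma_\infty$. The
vectors $\psi_\alpha$ have disjoint supports, and at least $3m/4$ of them
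are nonzero, because $G$ has distinct diagonal entries. The $\rho^2+1$
lightest nonzero ones have total weight at most
\[
(\rho^2+1)\,\frac{2m}{3m/4}\ \le\ m.
\]
Some nontrivial linear combination of these is orthogonal to all of
$\Gamma$. It is a nonzero word of $\Gamma^\perp$ of weight at most $m$,
whereas $\Gamma^\perp$ has minimum distance $m+1$.
\end{proof}

We now set up the proof of Proposition~\ref{core_prop}, working over the
infinite field $\Omega$. A \emph{state} is a pair $(A,B)$ with $A\subset I$,
$B\subset J$ and $|A|,|B|\le R$. Let $\cU_B\subset\Omega^J$ consist of the
vectors in the column space of $U$ that vanish on $B$. Let
$\cV_A\subset\Omega^I$ consist of the vectors in the row space of $V$ that
vanish on $A$. By the MDS property, these spaces have dimensions $R+s-|B|$
and $R-|A|$. Write $\omega_i\in\Omega^s$ for the $i$th column of $W$.

We consider arrays $\sigma=(\sigma_j)_{j\in J}$ and
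$\tau=(\tau_i)_{i\in I}$ with entries in $\Omega^s$. Let $\bU_B$ be the
depth-$s$ interleaving of $\cU_B$. Let $\bV_A$ be the sum of the depth-$s$
interleaving of $\cV_A$ and the space
\[
\mathbf W_A=\{\tau:\ \tau_i\in\Omega\,\omega_i\text{ for all }i,
\text{ and }\tau_i=0\text{ for }i\in A\}.
\]
On $\bV_A\times\bU_B$ we have the bilinear form
\begin{equation}\label{form_eq}
(\tau,\sigma)\longmapsto\sum_{i,j}M_{ij}\ \tau_i\cdot\sigma_j,
\end{equation}
whose rank is at most $\dim\bU_B\le13s^3$. Let $\cT\subset\bV_A$ and
$\cS\subset\bU_B$ be its left and right kernels, and put
\[
\nu(A,B)=\dim\cS,\qquad \cT_i=\{\tau_i:\tau\in\cT\},\qquad
\cS_j=\{\sigma_j:\sigma\in\cS\}.
\]
In the state $(\emptyset,\emptyset)$, the map $\Theta\mapsto U\Theta$
identifies the solutions of (\ref{core_eq}) with $\cS$. So we must show
that $\nu(\emptyset,\emptyset)=0$.

Two lemmas are needed. The first finds a state in which the spaces $\cT_i$
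and $\cS_j$ are large. The second shows that in every state they interact
through $P$ with small rank.

\begin{lemma}\label{state_lemma}
If $\nu(\emptyset,\emptyset)>0$, then there is a state $(A,B)$ in which
$\cS\ne0$ and
\begin{equation}\label{stuck_eq}
\dim\cT_i+\dim\cS_j\ge s\qquad\text{for all } i\in I-A,\ j\in J-B.
\end{equation}
\end{lemma}

\begin{proof}
We first bound $\nu$. The pairing of $\cV_A$ with $\cU_B$ given by $M$ has
full rank. Indeed, set $X'=0$, and let $X$ and $Y$ be the zero-one diagonal
matrices of information sets of $\cU_B$ and $\cV_A$. The pairing is then
represented by a submatrix of $P$. Each of the $s$ components of an array in
$\cS$ lies in the right kernel of the unspecialized pairing. Writing
$u=|A|-|B|$, we conclude that
\begin{equation}\label{nu_eq}
\nu(A,B)\le s\max\{0,\,s+u\}.
\end{equation}

Next let $|A|,|B|<R$, $i\notin A$ and $j\notin B$. Adding $j$ to $B$
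replaces $\cS$ by $\{\sigma\in\cS:\sigma_j=0\}$, so
\begin{equation}\label{move1_eq}
\nu(A,B\cup\{j\})=\nu(A,B)-\dim\cS_j.
\end{equation}
Since $|A|<R$, the map $\tau\mapsto\tau_i$ takes $\bV_A$ onto $\Omega^s$.
Imposing $\tau_i=0$ therefore lowers $\dim\bV_A$ by $s$, and it lowers the
dimension of the left kernel by $\dim\cT_i$. So it lowers the rank of
(\ref{form_eq}) by $s-\dim\cT_i$. The resulting space contains
$\bV_{A\cup\{i\}}$, and hence
\begin{equation}\label{move2_eq}
\nu(A\cup\{i\},B)\ge\nu(A,B)+s-\dim\cT_i.
\end{equation}

Choose a state that maximizes
\[
\Phi(A,B)=5\nu(A,B)-(|A|-|B|)^2-|A|-|B|.
\]
The maximum is at least $\Phi(\emptyset,\emptyset)>0$, so $\nu(A,B)>0$. By
(\ref{nu_eq}),
\[
|A|+|B|<5s(s+u)-u^2\le\tfrac{45}{4}s^2<R.
\]
Thus (\ref{move1_eq}) and (\ref{move2_eq}) apply for all $i\notin A$ and
$j\notin B$, and they give
\[
0\ \ge\ \Phi(A\cup\{i\},B)+\Phi(A,B\cup\{j\})-2\Phi(A,B)
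\ \ge\ 5\,(s-\dim\cT_i-\dim\cS_j)-4.
\]
Dimensions are integers, so (\ref{stuck_eq}) follows.
\end{proof}

The second lemma comes from expanding a family of matrices around a member
of maximum rank, a method that goes back to Flanders \cite{flanders}.

\begin{lemma}\label{rank_lemma}
In any state, and for any $\tau\in\cT$ and $\sigma\in\cS$, the $I\times J$
matrices with entries $P_{ij}\,\tau_i\cdot\sigma_j$ and
$P_{ij}^Q\,\tau_i\cdot\sigma_j$ both have rank at most $26s^3$.
\end{lemma}

\begin{proof}
Let $b\le13s^3$ be the rank of (\ref{form_eq}). Choose bases of $\bV_A$ and
$\bU_B$ over $\Omega$ in which the form has the block matrix
$C=\left(\begin{smallmatrix}\Id_b&0\\0&0\end{smallmatrix}\right)$. The
second block of rows then corresponds to $\cT$, and the second block of
columns to $\cS$.

Keeping these bases, replace $X_{jj}$ by $X_{jj}+\xi$ and $Y_{ii}$ by
$Y_{ii}+\eta$ in the form, where $\xi$ and $\eta$ are new indeterminates.
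The spaces $\bV_A$ and $\bU_B$ are defined over $\Omega_0$, and the diagonal
entries remain algebraically independent over $\Omega_0$. So the rank is
still $b$. The new matrix is
\[
\widehat C=C+\xi\,C^{(j)}+\eta\,C^{[i]}+\xi\eta\,C^{ij},
\]
where $C^{(j)}$ does not depend on $i$, $C^{[i]}$ does not depend on $j$,
and $C^{ij}$ represents the form $P_{ij}\,\tau_i\cdot\sigma_j$. Since
$\widehat C$ has rank $b$, its blocks satisfy
$\widehat C_{22}=\widehat C_{21}\widehat C_{11}^{-1}\widehat C_{12}$.
Comparing the coefficients of $\xi\eta$ in the power series on the two
sides, we find that
\[
C^{ij}_{22}=C^{(j)}_{21}C^{[i]}_{12}+C^{[i]}_{21}C^{(j)}_{12}.
\]
Evaluate this at $(\tau,\sigma)$. It expresses
$P_{ij}\,\tau_i\cdot\sigma_j$ as a sum of two inner products in $\Omega^b$,
each between a vector that depends only on $i$ and one that depends only on
$j$. So the first matrix has rank at most $2b$. The same argument with $X'$
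and $Y'$ handles the second.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{core_prop}]
Suppose that $\nu(\emptyset,\emptyset)>0$, and take the state given by
Lemma~\ref{state_lemma}. Put
\[
J^*=\{j\in J-B:\cS_j\ne0\},\qquad I^*=\{i\in I-A:\omega_i\in\cT_i\}.
\]
A nonzero array in $\cS$ has a nonzero component in an MDS code of
dimension $R+s$, so $|J^*|\ge N-R-s\ge m$. The space $\cT$ has codimension
at most $13s^3$ in $\bV_A$, so $\cT\cap\mathbf W_A$ has dimension at least
$N-R-13s^3$. The support of this intersection has at least that many
elements, and it lies in $I^*$. Hence $|I^*|\ge N-m=(s-1)m$.

Let $\ell$ be the smaller of $s-1$ and $\min_{j\in J^*}\dim\cS_j$, so that
$1\le\ell\le s-1$. For $i\in I^*$ we have $\dim\cT_i\ge s-\ell$. This
follows from $\omega_i\in\cT_i$ if $\ell=s-1$, and from (\ref{stuck_eq})
otherwise. For each $j\in J^*$, choose an $\ell$-dimensional subspace
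$\cS'_j\subset\cS_j$. For each $i\in I^*$, choose an $(s-\ell)$-dimensional
subspace of $\cT_i$ containing $\omega_i$, and let $K_i\subset\Omega^s$ be
its orthogonal complement. Then $K_i$ has dimension $\ell\ge1$ and is
orthogonal to $\omega_i$. Any $s$ of the vectors $\omega_i$ span
$\Omega^s$, so no subspace occurs as $K_i$ for more than $s-1$ indices $i$.
We can therefore choose $I'\subset I^*$ with $|I'|=m$ such that the spaces
$K_i$, $i\in I'$, are distinct. Choose also $J'\subset J^*$ with $|J'|=m$.

As $\Omega$ is infinite, the finitely many $\ell$-dimensional spaces $K_i$
and $\cS'_j$ have a common complement in $\Omega^s$. Let $\pi_i$ and
$\pi'_j$ be the projections onto $K_i$ and $\cS'_j$ along this complement.
They have the same kernel, so $\pi_i\pi'_j=\pi_i$. The maps $\pi_i$,
$i\in I'$, are distinct. Using again that $\Omega$ is infinite, we can
choose $a,v\in\Omega^s$ such that the scalars $g_i=a\cdot\pi_iv$,
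$i\in I'$, are distinct. Put $f_j=a\cdot\pi'_jv$.

Let $\hat\sigma_j=\pi'_jv$, which lies in $\cS_j$. Let $\hat\tau_i$ be the
vector that represents the functional $x\mapsto a\cdot(\pi_ix-x)$. This
functional vanishes on $K_i$, so $\hat\tau_i\in\cT_i$. Moreover,
\[
\hat\tau_i\cdot\hat\sigma_j=a\cdot(\pi_iv-\pi'_jv)=g_i-f_j .
\]

Since $\dim\cS_j\le s$, a generic choice of $s$ arrays
$\sigma^1,\ldots,\sigma^s\in\cS$ has the property that
$\sigma^1_j,\ldots,\sigma^s_j$ span $\cS_j$ for every $j$. Choose
$\tau^1,\ldots,\tau^s\in\cT$ in the same way. Write
$\hat\sigma_j=\sum_\beta x_{\beta j}\sigma^\beta_j$ and
$\hat\tau_i=\sum_\alpha y_{\alpha i}\tau^\alpha_i$. Then, for $i\in I'$ and
$j\in J'$,
\[
(g_i-f_j)P_{ij}=\sum_{\alpha,\beta=1}^s
y_{\alpha i}\,\bigl(P_{ij}\,\tau^\alpha_i\cdot\sigma^\beta_j\bigr)\,
x_{\beta j}.
\]
By Lemma~\ref{rank_lemma}, the matrix with these entries has rank at most
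$s^2\cdot26s^3=\rho$. The same bound holds with $P^{(Q)}$ in place of $P$,
for the same $f_j$ and $g_i$. This contradicts
Lemma~\ref{frobenius_lemma}, applied to $P[I',J']$ and the diagonal matrices
with entries $f_j$ and $g_i$.
\end{proof}

This establishes Proposition~\ref{universal_prop}, and with it
Theorem~\ref{main_thm}.

The constant in Theorem~\ref{main_thm} must depend on $q$. A Reed--Solomon
code of length $q$ and dimension $\lfloor q/2\rfloor$ has branchwidth about
$q/3$, and its vector $\alpha$ of evaluation points has defect one on it.
The defect of $\alpha$ on a direct sum of $\lfloor s/2\rfloor$ repetition
codes of length two is $\lfloor s/2\rfloor$. So no interleaving of this
Reed--Solomon code of depth less than $\lfloor s/2\rfloor$ is $s$-universal,
however large $q$ is.

For fixed $q$, we do not know whether a bounded depth suffices. One of our
two logarithmic factors counts the tracks in
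Proposition~\ref{linked_prop}(a). The other comes from specializing
Proposition~\ref{core_prop} to a finite field, and removing it would give
Theorem~\ref{good_thm} over alphabets of constant size.

\end{document}
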